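\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ekin{E_{\rm kin}}
\def\epot{E_{\rm pot}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\XX{\mathcal{X}}
\def\BB{\mathcal{B}}
\def\prf{\noindent{\bf Proof.} }
\def\prfe{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Stability of isotropic galaxies\\
against perturbations of arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability theorem of Guo and Rein for isotropic steady states of the
gravitational Vlasov-Poisson system, and its extension by Lemou, M\'ehats,
and Rapha\"el, apply to perturbations which add almost no energy. We remove
this restriction for data with bounded moment of inertia. If such data are
close to the steady state in the Lorentz space $L^{9/7,3}$, then the solution
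stays close to its translates for all time, whatever its mass and energy. The
gravitational field becomes close in $L^2$ even if it is not so initially.
No symmetry is assumed. In this statement neither the Lorentz space nor the
order of the moment can be improved.
\end{abstract}

\section{Introduction}

A galaxy in which collisions and relativistic effects play no role is
described by the Vlasov-Poisson system
\[
\partial_t f+v\cdot\partial_x f-\partial_x U\cdot\partial_v f=0,
\]
\[
\Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(t,x)=0,\qquad
\rho(t,x)=\int f(t,x,v)\,dv .
\]
The unknown $f\geq0$ is the distribution of the stars over positions
$x\in\R^3$ and velocities $v\in\R^3$. Its best understood equilibria are the
isotropic ones,
\[
f_0=\phi(E),\qquad E=\tfrac12|v|^2+U_0(x),
\]
with $\phi$ decreasing. Examples are the polytropes $\phi(E)=(E_0-E)_+^k$,
$0<k\leq7/2$, and the King model $\phi(E)=(e^{E_0-E}-1)_+$. We ask which
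perturbations such a galaxy can withstand.

{\sc Guo} and {\sc Rein} \cite{GR} obtained a large class of these states by
minimizing the energy $\HH$ under a mass-Casimir constraint. They proved
stability against perturbations without symmetry which satisfy the same
constraint and are small in a distance derived from the energy. {\sc Lemou},
{\sc M\'ehats}, and {\sc Rapha\"el} \cite{LMR} extended this to all
continuous, compactly supported states with $\phi'<0$, and {\sc Lemou}
\cite{Le} made the result quantitative. The assumptions on the data in
\cite{LMR} are
\begin{equation}\label{old}
\|f(0)-f_0\|_1\leq\delta,\qquad \|f(0)\|_\infty\leq A,\qquad
\HH(f(0))\leq\HH(f_0)+\delta .
\end{equation}
To our knowledge every nonlinear stability theorem for these states requires
the energy to be close to that of $f_0$. This is a real restriction. A small
number of very fast stars can change $f_0$ very little in every $L^s$ norm and
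yet carry far more energy than is needed to dissolve the galaxy. Conservation
of energy does not prevent them from gradually passing it on to the other
stars.

The purpose of this paper is to show that the condition on the energy can be
dropped for spatially localized data. We prove in Theorem~\ref{stability}
that the steady states of \cite{GR} and \cite{LMR} are stable for all time,
up to translations, under the sole assumptions
\begin{equation}\label{new}
\|f(0)-f_0\|_{L^{9/7,3}}<\delta,\qquad \iint|x|^2f(0)\,dv\,dx\leq A .
\end{equation}
Here $A$ is arbitrary, and $L^{9/7,3}$ is a Lorentz space which contains
$L^{9/7}$. Mass and energy of the data may be arbitrarily large. In
particular, the third condition in \eqref{old} can be replaced by any bound on
the moment of inertia, and among data with bounded mass and moment of inertia
the steady states are stable in $L^2$. If the kinetic energy is close to that
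of $f_0$, the moment bound is not needed, and in this form the theorem
contains the stability statements for individual steady states in
\cite{GR,LMR}.

The main new element is a substitute for the conserved energy. For a vector
field $u$ the function $f(x,v+u(x))$ is a rearrangement of $f$ with the same
spatial density, so the variational characterization of $f_0$ applies to it.
For $u=x/t$ the pseudo-conformal identity shows that its energy comes close to
$\HH(f_0)$ at some large time, because fast stars then have velocity close to
$x/t$. For this choice of $u$ the subsequent growth of the energy is only
bounded by a rate $C/t$, which is not integrable. We therefore deform $x/t$,
by means of a concave maximization problem over the particle velocities, into
a field which is constant on every clump of matter. The energy measured
relative to this field is almost decreasing, for every solution.

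Theorem~\ref{stability} controls both $f$ and the field. For this conclusion
both conditions in \eqref{new} are optimal, by Theorem~\ref{optimal}. Our
counterexamples violate the estimate for the field. Whether the estimate for
$f$ alone survives without any moment condition, say under the first two
assumptions in \eqref{old}, remains open.

The paper is organized as follows. Section~2 contains the notation and two
basic estimates. In Section~3 we derive from \cite{GR} and \cite{Le} the
minimizing property of the steady states in the form which we need. Bounded
time intervals are treated in Section~4, and the almost monotone energy is
constructed in Section~5. The stability theorem is proved in Section~6, and
its optimality in Section~7.

We close with further references and the origin of our tools. The variational
stability theory goes back to {\sc Wolansky} \cite{Wo} and is reviewed in
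\cite{Re}. Minimizers which need not be isolated are treated in \cite{Sc}, and
stability of polytropes in $L^1$, for data with nearly minimal energy, in
\cite{SS}. That minimizers can be separated by equimeasurability is an idea
from \cite{LMR2}. The role of the exponent $9/7$ was noticed by {\sc Aly}
\cite{Al}. The pseudo-conformal identity is due to {\sc Illner} and {\sc Rein}
\cite{IR} and {\sc Perthame} \cite{Pe}; see \cite{DSS} for the gravitational
case. Section~4 is a truncated version of the uniqueness argument of
{\sc Loeper} \cite{Lo}. Flattening the field $x/t$ along clusters is the idea
behind the vector field of {\sc Graf} \cite{Gr} in $N$-body scattering. The
functional by which we achieve this for a continuum of particles is a variant
of sum-of-norms clustering, cf.\ \cite{DM} and the references there. For the
analogous question of stability below the energy norm for Schr\"odinger
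solitons see \cite{CKSTT}.

\section{Preliminaries}

For $f=f(x,v)\geq0$ let $\rho_f:=\int f\,dv$, $U_f:=-\rho_f*|\cdot|^{-1}$, and
\[
\ekin(f):=\frac12\iint|v|^2f\,dv\,dx,\qquad
\epot(f):=-\frac1{8\pi}\|\nabla U_f\|_2^2,\qquad
\HH:=\ekin+\epot .
\]
We also write $U_\sigma$ for the potential of a spatial density $\sigma$. For
$a\in\R^3$ and a vector field $u:\R^3\to\R^3$, possibly constant, let
\[
T^af(x,v):=f(x+a,v),\qquad f^u(x,v):=f(x,v+u(x)).
\]
The functions $f$ and $f^u$ are equimeasurable and have the same spatial
density, and $\ekin(f^u)=\frac12\iint|v-u(x)|^2f\,dv\,dx$.

By a {\em solution} we mean the global classical solution launched by data
$0\leq f(0)\in C^1_c(\R^6)$, cf.\ \cite{Pf}. It conserves $\HH$ and is constant
along the characteristic flow $Z(t,z)=(X,V)(t,z)$, $Z(0,z)=z$, which preserves
Lebesgue measure.

The decreasing rearrangement of $|f|$ on $]0,\infty[$ is denoted by $f^*$. Let
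$\LL:=L^{9/7,3}(\R^6)$, with its usual rearrangement invariant norm \cite{BS}.
Up to constant factors,
\[
\|f\|_\LL^3\simeq\int_0^\infty f^*(s)^3s^{4/3}ds\simeq
\sum_{j\in\mathbb Z}2^{3j}\,\bigl|\{2^j<|f|\leq2^{j+1}\}\bigr|^{7/3}.
\]
We have $L^{9/7}\subset\LL\subset L^{9/7,\infty}$. In particular, a sequence
which is bounded in $L^\infty$ and converges in $L^1$ converges in $\LL$.

\smallskip\noindent
{\bf Assumption on $f_0$.} Throughout, $f_0\neq0$ is a steady state of one of
the following types.
\begin{itemize}
\item[(S1)] $f_0$ minimizes $\HH$ among all $f\geq0$ with finite kinetic energy
and $\iint Q(f)=M$. Here $Q\in C^1([0,\infty[)$ is convex, $Q(0)=0$, and
$Q(f)\geq c\,(f+f^{1+1/k})$ with $c>0$ and $0<k<7/2$.
\item[(S2)] $f_0$ is a Plummer sphere, i.e., a minimizer for $Q(f)=f^{9/7}$.
\item[(S3)] $f_0=\phi(E)$ has compact support, $\phi$ is continuous, and for
some $E_0<0$ it vanishes on $[E_0,\infty[$ and is $C^1$ with $\phi'<0$ on
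$]-\infty,E_0[$.
\end{itemize}
The first two classes are those of \cite{GR}, the third is that of \cite{LMR}.
In each case $f_0=\phi(E)$ is bounded, has finite mass $M_0$, vanishes for
$|v|$ larger than some $v_0$, and $U_0\in C^2_b(\R^3)$. For (S1) this is
\cite[Thms.~2, 3]{GR}; the growth condition on $\phi$ required there holds
because $Q'(f)\geq Q(f)/f\geq cf^{1/k}$. For (S2) it follows from the explicit
formulas, and for (S3) from the relation
\begin{equation}\label{hphi}
\rho_0=h_\phi(U_0),\qquad
h_\phi(y):=4\pi\sqrt2\int_y^\infty\phi(E)\sqrt{E-y}\,dE,\qquad h_\phi\in C^1,
\end{equation}
which holds in all three cases.

\begin{lemma}\label{interpol}
Let $f\geq0$ and let $u$ be any measurable vector field.
\begin{itemize}
\item[{\rm(a)}] For $k\geq0$ and $n=k+3/2$ the norm $\|\rho_f\|_{1+1/n}$ is
bounded in terms of $\|f\|_{1+1/k}$ and $\ekin(f^u)$.
\item[{\rm(b)}] $\|\nabla U_f\|_2^2\leq C\,\|f\|_\LL^{3/2}\,\ekin(f^u)^{1/2}$.
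\end{itemize}
\end{lemma}

\prf We may assume that $u=0$. Part (a) is standard, cf.\ \cite[Lemma~1]{GR}
or \cite[Sect.~2.4]{Re}. In (b) we may assume by monotone convergence that
$f\neq0$ is bounded with compact support. Let $\psi:=-\lambda U_f$ with
$\lambda>0$, and $\mu_i:=|\{\psi>2^i\}|$. We apply Sobolev's inequality to the
truncations $\min\{(\psi-2^{i-1})_+,2^{i-1}\}$ and sum over $i$ to get
$\sum_i4^i\mu_i^{1/3}\leq C\|\nabla\psi\|_2^2$. The function
$g:=(\psi(x)-|v|^2/2)_+$ satisfies
$|\{g>2^j\}|\leq C\sum_{i\geq j}2^{3i/2}\mu_i$, and hence
\[
\|g\|_{L^{9/2,3/2}}^{3/2}\leq C\sum_j2^{3j/2}|\{g>2^j\}|^{1/3}
\leq C\sum_j\sum_{i\geq j}2^{3j/2+i/2}\mu_i^{1/3}\leq C\|\nabla\psi\|_2^2 .
\]
With $N:=\|\nabla U_f\|_2^2$, H\"older's inequality in Lorentz spaces gives
\[
\frac{\lambda N}{4\pi}=\iint\psi f\leq\ekin(f)+\iint gf
\leq\ekin(f)+C\|f\|_\LL\,(\lambda^2N)^{2/3}.
\]
The choice $\lambda=8\pi\ekin(f)/N$ proves (b). \prfe

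We will often use two consequences of part (b):
\begin{equation}\label{kinbound}
\ekin(f^u)\leq2\,\HH(f^u)+C\|f\|_\LL^3,
\end{equation}
\begin{equation}\label{fielddiff}
\|\nabla U_f-\nabla U_g\|_2^2\leq
C\,\|f-g\|_\LL^{3/2}\left(\ekin(f^u)+\ekin(g)\right)^{1/2}.
\end{equation}
The second follows by applying (b) to $(f-g)_+\leq f$ and to $(g-f)_+\leq g$.

\begin{lemma}\label{conformal}
For every solution and $t>0$,
\begin{equation}\label{pc}
t^2\,\HH(f(t)^{x/t})=\frac12\iint|x|^2f(0)\,dv\,dx+\int_0^ts\,\epot(f(s))\,ds .
\end{equation}
If
\begin{equation}\label{A}
\iint|x|^2f(0)\,dv\,dx\leq A\quad\mbox{and}\quad\|f(0)\|_\LL\leq A,
\end{equation}
then $\ekin(f(t)^{x/t})\leq C\,(1+t^{-2})$, where $C$ depends only on $A$.
\end{lemma}

\prf Along characteristics $\frac d{dt}(x-tv)=t\,\nabla U$. Moreover,
$\int\rho\,x\cdot\nabla U=-\epot$ and $\iint f\,v\cdot\nabla U=\frac
d{dt}\epot$. Therefore
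\[
\frac d{dt}\,\frac12\iint|x-tv|^2f\,dv\,dx=-t\,\epot-t^2\frac d{dt}\epot,
\]
which is \eqref{pc}. The bound follows from $\epot\leq0$ and \eqref{kinbound}.
\prfe

\section{The steady states as local minimizers}

We write $p\preceq f_0$ if $p\geq0$, $p^*\leq f_0^*$, and $\ekin(p)<\infty$, and
we let
\[
D(p):=\inf_{a\in\R^3}\|p-T^af_0\|_1 .
\]
The following results are quoted from the literature.
\begin{itemize}
\item[(R1)] \cite[Thms.~1--3 and (5.1)]{GR}. In case (S1) every minimizing
sequence $(g_n)$ has a subsequence such that after translations
$\nabla U_{g_n}\to\nabla U_{f_1}$ in $L^2$ for some minimizer $f_1$. Every
minimizer $f_1$ is spherically symmetric about some point. With its particle
energy $E$ and $\lambda:=\iint Ef_1/\iint Q'(f_1)f_1<0$ it satisfies, almost
everywhere, $E=\lambda Q'(f_1)$ where $f_1>0$ and $E\geq\lambda Q'(0)$
elsewhere. For $g$ in the constraint set,
\[
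\HH(g)-\HH(f_1)=d(g,f_1)-\frac1{8\pi}\|\nabla U_g-\nabla U_{f_1}\|_2^2,
\]
where $d(g,f_1):=\iint[E\,(g-f_1)-\lambda\,(Q(g)-Q(f_1))]$.
\item[(R2)] \cite[Thms.~5, 6]{GR}. In case (S2) every minimizing sequence has a
subsequence which, after translations and scalings
$S_\lambda g(x,v):=\lambda^{-7}g(\lambda^{-4}x,\lambda v)$, converges weakly in
$L^{9/7}$ to a minimizer. Up to translation, each minimizer has the form
$c\,(-E)_+^{7/2}$ with potential $-c_0(b^2+|x|^2)^{-1/2}$.
\item[(R3)] \cite[Thm.~2]{Le}, which builds on \cite{LMR}. In case (S3) there
are $R_0,C_0>0$ such that the following holds. If $0\leq p\in L^1\cap L^\infty$
has finite kinetic energy and
$\|U_p-U_{T^af_0}\|_\infty+\|\nabla U_p-\nabla U_{T^af_0}\|_2<R_0$ for some
$a$, then
\[
D(p)\leq\|p^*-f_0^*\|_1+C_0\left[\HH(p)-\HH(f_0)+C_0\|p^*-f_0^*\|_1\right]^{1/2}.
\]
\end{itemize}

\begin{lemma}\label{local}
There exists $r>0$ with the following property. Let $p_n\preceq f_0$,
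\[
\iint p_n\to M_0,\qquad\limsup_{n\to\infty}\HH(p_n)\leq\HH(f_0),
\]
and $D(p_n^{c_n})\leq r$ for some constant vectors $c_n\in\R^3$. Then
$D(p_n)\to0$ and $\HH(p_n)\to\HH(f_0)$. Moreover,
$\HH(f_0)=\frac12\epot(f_0)$.
\end{lemma}

\prf We first show that for any sequences $p_n\preceq f_0$ and $c_n\in\R^3$,
\begin{equation}\label{boost}
\limsup\HH(p_n)\leq\HH(f_0),\ D(p_n^{c_n})\to0\quad\Longrightarrow\quad
c_n\to0,\ \HH(p_n)\to\HH(f_0).
\end{equation}
After translations $p_n^{c_n}\to f_0$ in $L^1$. By \eqref{kinbound},
$\ekin(p_n)=\frac12\iint|v+c_n|^2p_n^{c_n}$ is bounded. Hence $(c_n)$ is
bounded, and $\epot(p_n)\to\epot(f_0)$ by \eqref{fielddiff}. Along a
subsequence with $c_n\to c$, Fatou's lemma gives
$\liminf\ekin(p_n)\geq\ekin(f_0)+M_0|c|^2/2$, since $f_0$ is even in $v$. This
proves \eqref{boost}.

Now let $(p_n)$ be as in the lemma, so that
$\|p_n^*-f_0^*\|_1=M_0-\iint p_n\to0$. In view of \eqref{boost} we only need to
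show that $D(p_n)\to0$, and it suffices to do so along a subsequence.

{\em Case} (S3). Given $r_0>0$, \eqref{boost} provides $r>0$ such that
$p\preceq f_0$, $\HH(p)\leq\HH(f_0)+r$, and $D(p^c)\leq r$ imply $D(p)<r_0$. For
large $n$ the norm $\|\rho_{p_n}\|_{5/3}$ is bounded by a constant depending
only on $f_0$, by \eqref{kinbound} and Lemma~\ref{interpol}(a). Since
$\|U_\sigma\|_\infty+\|\nabla U_\sigma\|_2\leq
C(\|\sigma\|_1+\|\sigma\|_{8/5})$, interpolation shows that (R3) applies to
$p_n$ if $r_0$ is small. Hence $D(p_n)\to0$.

In the other two cases $r$ is arbitrary. We have
$b_n^3:=\iint Q(p_n)/M\to1$, so that $g_n(x,v):=p_n(x,b_nv)$ is a minimizing
sequence, and $g_n^*\to f_0^*$ in $L^1\cap L^{9/7}$. It suffices to show that
$D(g_n)\to0$.

{\em Case} (S1). Let $f_1$ be as in (R1). Then $d(g_n,f_1)\to0$. For almost
every $(x,v)$ the number $E/\lambda$ is not among the countably many values
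which $Q'$ takes on a whole interval, and then $f_1(x,v)$ is the only minimum
point of the convex function $s\mapsto Es-\lambda Q(s)$ on $[0,\infty[$. Thus
$g_n\to f_1$ a.e.\ along a subsequence. By Scheff\'e's lemma
$Q(g_n)\to Q(f_1)$ in $L^1$. Hence $g_n\to f_1$ in $L^1$, and $f_1^*=f_0^*$.

For any minimizer $f$, comparison with $f(bx,v/b)$ gives $2\ekin+\epot=0$, so
that $\iint Ef=\ekin+2\epot=3\,\HH(f_0)$. The equimeasurable minimizers $f_0$
and $f_1$ therefore have the same multiplier $\lambda$, the same function
$\phi$, and the same central potential $\min U=\lambda Q'(\|f\|_\infty)$. By
\eqref{hphi} their potentials solve the same radial initial value problem for
$\Delta U=4\pi h_\phi(U)$. Thus $f_1$ is a translate of $f_0$.

{\em Case} (S2). The convergence in (R2) is strong, since the norms agree. The
rearrangements $(S_{\lambda_n}g_n)^*=\lambda_n^{-7}g_n^*(\lambda_n^{-9}\,\cdot)$
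and $g_n^*$ both have non-zero limits in $L^{9/7}$. Hence $(\lambda_n)$ stays
in a compact subset of $]0,\infty[$, and the scalings can be omitted. The limit
$f_1$ is then equimeasurable with $f_0$, and $g_n\to f_1$ in $L^1$ because the
masses converge. Up to translation a Plummer sphere is determined by its mass
and its maximum, so $f_1$ is a translate of $f_0$.

Finally, we apply what we have shown to the constant sequence $f_0(bx,v/b)$
with $b$ close to $1$. It follows that $b^2\ekin(f_0)+b\,\epot(f_0)$ has a
local minimum at $b=1$, which gives the last assertion. \prfe

\section{Bounded time intervals}

We split every solution as $f(t)=p(t)+q(t)$, where $p$ and $q$ are transported
by the characteristic flow of $f$, and
\begin{equation}\label{split}
p(0):=\min\{f(0),f_0\},\qquad q(0):=(f(0)-f_0)_+ .
\end{equation}
Then $p(t)\preceq f_0$, the map $t\mapsto p(t)$ is continuous in $L^1$, and
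$\|q(t)\|\leq\|f(0)-f_0\|$ for every rearrangement invariant norm. The next
lemma uses no information on the energy.

\begin{lemma}\label{finite}
Let $T>0$ and let $f_n=p_n+q_n$ be solutions such that $\iint p_n(0)\to M_0$ and
\[
\int_0^T\min\left\{\|q_n(t)\|_1,\|\nabla U_{q_n(t)}\|_2\right\}dt\to0 .
\]
Then $\sup_{0\leq t\leq T}\|p_n(t)-f_0\|_1\to0$.
\end{lemma}

\prf We drop the index $n$. Let $Z_0=(X_0,V_0)$ be the characteristic flow of
$f_0$, let $\mu:=M_0-\iint p(0)$, and
\[
\Gamma(t):=\int\min\{|Z(t,z)-Z_0(t,z)|^2,1\}\,p(0,z)\,dz .
\]
For fixed $t$ let $S:=\{|Z-Z_0|<1\}$, and let $\sigma,\sigma_0$ be the images of
the measure ${\bf 1}_S\,p(0)\,dz$ under $X(t)$ and $X_0(t)$. They are induced by
phase space densities which are bounded by $\|f_0\|_\infty$ and vanish for
$|v|>v_0+1$. Hence they are bounded in $L^1\cap L^\infty$ by a constant which
depends only on $f_0$. We have
\[
\rho_f-\rho_0=(\sigma-\sigma_0)+\tau+\rho_q,\qquad\|\tau\|_1\leq2\Gamma+\mu,
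\]
where $\tau:=(\rho_p-\sigma)-(\rho_0-\sigma_0)$. Loeper's estimate \cite{Lo} for
densities of equal mass, in terms of the Wasserstein distance $W_2$, gives
\[
\|\nabla U_\sigma-\nabla U_{\sigma_0}\|_2\leq
4\pi\max\{\|\sigma\|_\infty,\|\sigma_0\|_\infty\}^{1/2}\,W_2(\sigma,\sigma_0)
\leq C\,\Gamma^{1/2}.
\]
Only $S$ contributes to the derivative of $\Gamma$, and $\nabla U_0$ is
Lipschitz. Thus for almost all $t$,
\begin{align*}
\Gamma'&\leq C\,\Gamma+C\,\Gamma^{1/2}\|\nabla U_\sigma-\nabla U_{\sigma_0}\|_2
+2\int\sigma\,(|\nabla U_\tau|+|\nabla U_q|)\,dx\\
&\leq C\left(\Gamma+\mu+\min\{\|q\|_1,\|\nabla U_q\|_2\}\right),
\end{align*}
where we used the bounds on $\|\sigma*|\cdot|^{-2}\|_\infty$ and
$\|\sigma\|_2$. By Gronwall's lemma $\Gamma\to0$ uniformly on $[0,T]$.

Since $f_0\circ Z_0=f_0$ and both flows preserve measure, we have for every
$g\in C^1_c(\R^6)$,
\[
\left|\iint(p(t)-p(0))f_0\right|
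=\left|\int p(0)\,(f_0\circ Z-f_0\circ Z_0)\,dz\right|
\leq2\|f_0\|_2\|f_0-g\|_2+C_g\Gamma^{1/2}.
\]
Hence $\iint p(t)f_0\to\|f_0\|_2^2$. As $\|p(t)\|_2\leq\|f_0\|_2$, it follows
that $p(t)\to f_0$ in $L^2$, uniformly on $[0,T]$. Finally,
$\|p(t)-f_0\|_1\leq2\iint(f_0-p(t))_+$, and the last integrand is dominated by
$f_0$. \prfe

\section{An almost monotone energy}

In this section $f$ is any solution which satisfies \eqref{A}; it need not be
close to a steady state. The constants $C$ and $T_0$ depend only on $A$, and
$T_0\geq e$ is increased finitely many times. We regard $X(t)$ and $V(t)$ as
elements of the Hilbert space $L^2(dm;\R^3)$, where $dm:=f(0,z)\,dz$, and denote
its norm by $\|\cdot\|$. In double integrals $Y'$ stands for $Y(z')$.

We have no bound on the total mass, and the first lemma provides a substitute.
With $\kappa(y):=\min\{1,1/|y|\}$ let
\[
\nu(Y):=\sup_{y\in\R^3}\int\kappa(Y-y)\,dm,\qquad
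\Pi(Y):=\iint\kappa(Y-Y')\,dm\,dm' .
\]

\begin{lemma}\label{mass}
Let $t\geq e$, $Y\in L^2(dm;\R^3)$, and $\ell:=\ln t+\|Y-X(t)/t\|$. Then
$\nu(Y)\leq C\ell^2$ and $\Pi(Y)\leq C\ell^4$.
\end{lemma}

\prf By Lemmas~\ref{interpol} and \ref{conformal},
$\|\nabla U_{f(1)}\|_2\leq C$. Since $\kappa(y)\leq1/|y|$ and
$\nabla\kappa\in L^2(\R^3)$, this bounds $\Pi(X(1))$ and $\nu(X(1))$.
Lemma~\ref{conformal} also shows that $\frac d{dt}(X/t)=(V-X/t)/t$ has norm at
most $C/t$ for $t\geq1$. Hence $\|Y-X(1)\|\leq C\ell$, and $|Y-X(1)|\leq1$
outside a set of $m$-measure at most $C\ell^2$. Since
$\kappa(y)\leq3\kappa(\tilde y)$ for $|y-\tilde y|\leq2$,
\[
\nu(Y)\leq3\,\nu(X(1))+C\ell^2,\qquad
\Pi(Y)\leq3\,\Pi(X(1))+C\ell^2\nu(Y).
\]
\prfe

We fix $\chi(y):=c\,|y|^2e^{-|y|^2}$ with $c>0$ so small that the Hessian of
$\chi$ has norm at most $1/4$. This function will serve to control the velocity
of the galaxy. Let $K(y):=\frac12(1-|y|)_+^2$ and
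\[
W(Y):=\frac12\iint K(Y-Y')\,dm\,dm',
\]
\[
J_t(Y):=\int\left[X(t)\cdot Y-\frac t2|Y|^2-t\,\chi(Y)\right]dm+\sqrt t\;W(Y).
\]
Without $\chi$ and $W$ the maximizer of $J_t$ would be $X(t)/t$. The corner of
$K$ at the origin rewards giving exactly the same value of $Y$ to neighboring
particles. We maximize $J_t$ over the ball
\[
\BB_t:=\left\{Y\mid\|Y-X(t)/t\|\leq t^{1/32}\right\},
\]
on which, by Lemma~\ref{mass},
\begin{equation}\label{onball}
\nu(Y)\leq Ct^{1/16},\qquad0\leq W(Y)\leq\Pi(Y)\leq Ct^{1/8}.
\end{equation}
We abbreviate $\rho:=\rho_{f(t)}$, $U:=U_{f(t)}$, and
$\beta(t):=\int\chi(x/t)\,\rho\,dx$.

\begin{lemma}\label{maximizer}
For $t\geq T_0$ the functional $J_t$ has a unique maximizer $Y_t$ in $\BB_t$, and
the following holds.
\begin{itemize}
\item[{\rm(a)}] $Y_t$ depends continuously on $t$, and
\[
\frac12\|Y_t-X(t)/t\|^2+\int\chi(Y_t)\,dm\leq\beta(t)+Ct^{-3/8}\leq C\ln^2t .
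\]
\item[{\rm(b)}] $Y_t=u_t(X(t))$ $m$-a.e., where $u_t:\R^3\to\R^3$ has Lipschitz
constant at most $2/t$.
\item[{\rm(c)}] If $B\subset\R^3$ is an open ball of radius $R\leq t/4$ and
$\int_B\rho\,dx>4R/\sqrt t$, then $u_t$ is constant $\rho$-a.e.\ on $B$.
\end{itemize}
\end{lemma}

\prf On the unit ball $K(y)=\frac12-|y|+\frac12|y|^2$, and $K$ is $C^1$ across
the unit sphere. Therefore, in the sense of distributions in $s$,
\begin{equation}\label{Kconc}
\frac{d^2}{ds^2}K(y+s\zeta)\leq|\zeta|^2\,\kappa(y+s\zeta),\qquad y,\zeta\in\R^3 .
\end{equation}
Along a segment in $\BB_t$ this gives
$\frac{d^2}{ds^2}W(Y+s\zeta)\leq2\,\nu(Y+s\zeta)\|\zeta\|^2$, and by
\eqref{onball},
\[
\frac{d^2}{ds^2}J_t(Y+s\zeta)\leq\left(-\frac{3t}4+Ct^{9/16}\right)\|\zeta\|^2
\leq-\frac t2\|\zeta\|^2 .
\]
Thus $J_t$ is continuous and uniformly concave on $\BB_t$. It has a unique
maximizer $Y_t$, and
\begin{equation}\label{strong}
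J_t(Y_t)-J_t(Y)\geq\frac t4\|Y-Y_t\|^2,\qquad Y\in\BB_t .
\end{equation}
The first estimate in (a) is the inequality $J_t(Y_t)\geq J_t(X(t)/t)$ combined
with \eqref{onball}. The second holds because $\beta(t)\leq C\nu(X(t)/t)$. In
particular, for $T_0$ large the distance of $Y_t$ from the center of $\BB_t$ is
at most half the radius. Hence $Y_s\in\BB_t$ and $Y_t\in\BB_s$ for $s$ close to
$t$. Since $J_s\to J_t$ uniformly on bounded sets as $s\to t$, \eqref{strong}
implies that $Y_s\to Y_t$.

To prove (b) we write $Y=Y_t$, $X=X(t)$, and for a measurable set
$S\subset\R^6$ we define
\[
G_S(y):=\frac t2|y|^2+t\,\chi(y)-\sqrt t\int_{\R^6\setminus S}K(y-Y')\,dm',
\qquad G:=G_\emptyset .
\]
By \eqref{Kconc} and \eqref{onball} the function $G_S(y)-\frac t4|y|^2$ is
convex. Hence $y\mapsto x\cdot y-G(y)$ has a unique maximum point $u_t(x)$, and
$u_t$ has Lipschitz constant at most $2/t$. Fix $y\in\R^3$. If we replace $Y$ by
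$y$ on a set $S$ of sufficiently small measure, we remain in $\BB_t$, and $J_t$
changes by
\[
\int_S\bigl[(X\cdot y-G(y))-(X\cdot Y-G(Y))\bigr]dm+O\bigl(\sqrt t\,m(S)^2\bigr).
\]
This change is non-positive and $m$ has no atoms, so the integrand is
non-positive a.e. Letting $y$ run through a countable dense set we find that
$Y=u_t(X)$ a.e.

For (c) let $S:=\{X\in B\}$, and let $\bar Y$ be the mean of $Y$ over $S$. By
(b), $|Y-Y'|\leq1$ on $S\times S$. Hence $m(S)\leq\nu(Y)\leq C\ln^2t$ by (a) and
Lemma~\ref{mass}, and $K(0)-K(Y-Y')\geq\frac12|Y-Y'|$ on $S\times S$. Let
$\tilde Y$ equal $\bar Y$ on $S$ and $Y$ elsewhere. Then
$\|\tilde Y-Y\|^2\leq m(S)$, so that $\tilde Y\in\BB_t$, and
\begin{align*}
0\geq J_t(\tilde Y)-J_t(Y)
={}&-\frac1{2m(S)}\iint_{S\times S}(X-X')\cdot(Y-Y')
+\int_S\bigl[G_S(Y)-G_S(\bar Y)\bigr]\\
&+\frac{\sqrt t}2\iint_{S\times S}\bigl[K(0)-K(Y-Y')\bigr]\\
\geq{}&\left(\frac{\sqrt t}4-\frac R{m(S)}\right)\iint_{S\times S}|Y-Y'|,
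\end{align*}
where we used Jensen's inequality for $G_S$. The bracket is positive by
assumption, so $Y$ is constant a.e.\ on $S$. \prfe

By part (c), the gravitational force does little work against the field $u_t$.

\begin{lemma}\label{work}
For $t\geq T_0$ we have $\int\rho\,u_t\cdot\nabla U\,dx\leq Ct^{-9/8}$.
\end{lemma}

\prf By symmetrization and Lemma~\ref{maximizer}(b) the integral equals
\[
\frac12\iint\frac{(u_t(x)-u_t(y))\cdot(x-y)}{|x-y|^3}\rho(x)\rho(y)\,dy\,dx
\leq\frac1t\iint_{u_t(x)\neq u_t(y)}\frac{\rho(x)\rho(y)}{|x-y|}\,dy\,dx .
\]
We show that the last double integral is at most $Ct^{-1/8}$. If
$|x-y|\geq t^{1/4}$, then $|x-y|^{-1}\leq t^{-1/4}\kappa((x-y)/t)$. These pairs
contribute at most $t^{-1/4}\,\Pi(X(t)/t)\leq Ct^{-1/8}$.

For $R=2^{-l}t^{1/4}$, $l=0,1,2,\ldots$, let $I_R(x)$ be the integral of
$\rho(y)/|x-y|$ over all $y$ with $R/2\leq|x-y|<R$ and $u_t(y)\neq u_t(x)$.
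Suppose that $\rho(x)>0$ and $I_R(x)>0$. Since $\rho$ and $u_t$ are continuous,
$u_t$ is then not constant $\rho$-a.e.\ on the ball of radius $R$ about $x$, and
this ball has mass at most $4R/\sqrt t$. With $B_R:=\{|x|<R\}$ it follows that
\[
I_R\leq\min\left\{\frac8{\sqrt t},\ \frac2R\,\rho*{\bf 1}_{B_R}\right\}
\quad\mbox{on }\{\rho>0\}.
\]
Let $\rho_1$ and $\rho_2$ be induced by $f{\bf 1}_{\{f>1\}}$ and
$f{\bf 1}_{\{f\leq1\}}$. Since $f(t)$ is bounded in $L^{9/7,\infty}$, these two
parts are bounded in $L^{11/9}$ and $L^{7/5}$ respectively. By
Lemmas~\ref{interpol}(a) and \ref{conformal}, $\|\rho_i\|_{s_i}\leq C$ with
$s_1=7/6$ and $s_2=5/4$. For $i,j\in\{1,2\}$ let
$\theta:=s_j(1-1/s_i)\in[1/6,1/4]$. The inequalities of H\"older and Young give
\begin{align*}
\int\rho_i\min\left\{\frac8{\sqrt t},\frac2R\,\rho_j*{\bf 1}_{B_R}\right\}dx
&\leq Ct^{-(1-\theta)/2}R^{-\theta}\,\|\rho_i\|_{s_i}
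\|\rho_j*{\bf 1}_{B_R}\|_{s_j}^\theta\\
&\leq Ct^{-(1-\theta)/2}R^{2\theta}.
\end{align*}
The sum over $l$ is at most $Ct^{\theta-1/2}\leq Ct^{-1/4}$. Adding the four
terms we obtain $\sum_l\int\rho\,I_R\,dx\leq Ct^{-1/4}$. \prfe

We can now prove the estimate which replaces conservation of energy.

\begin{theorem}\label{monotone}
Let $f$ be a solution which satisfies \eqref{A}. There are $T_0,C>0$ depending
only on $A$, and vector fields $u_t$ with Lipschitz constant at most $2/t$, such
that for all $t\geq T\geq T_0$,
\[
\HH(f(t)^{u_t})+\int\chi(u_t)\,\rho_{f(t)}\,dx\leq
\HH(f(T)^{x/T})+\beta(T)+C\sqrt{\beta(T)}+C\,T^{-1/8}.
\]
\end{theorem}

\prf Let $\Psi(t):=J_t(Y_t)$. For $s$ close to $t$,
\[
J_s(Y_t)-J_t(Y_t)\leq\Psi(s)-\Psi(t)\leq J_s(Y_s)-J_t(Y_s).
\]
Since $Y_t$ is continuous in $t$, the function $\Psi$ is $C^1$ with
$\Psi'(t)=(\partial_tJ_t)(Y_t)$. This means that
\begin{equation}\label{modul}
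\HH(f(t))-\Psi'(t)=\HH(f(t)^{u_t})+\int\chi(u_t)\,\rho\,dx-\frac{W(Y_t)}{2\sqrt t}.
\end{equation}
The $C^2$ function $s\mapsto J_s(Y_t)$ touches $\Psi$ from below at $s=t$. By
Lemma~\ref{work} and \eqref{onball},
\[
\liminf_{h\to0}\frac{\Psi(t+h)+\Psi(t-h)-2\Psi(t)}{h^2}\geq
-\int\rho\,u_t\cdot\nabla U\,dx-\frac{W(Y_t)}{4t^{3/2}}\geq-Ct^{-9/8}.
\]
A continuous function whose lower second symmetric derivative is non-negative is
convex. We apply this to the sum of $\Psi$ and a second primitive of
$Ct^{-9/8}$ and obtain $\Psi'(t)\geq\Psi'(T)-CT^{-1/8}$. Since $\HH(f(t))$ is
constant, \eqref{modul} and \eqref{onball} show that the left hand side in the
theorem is at most
\[
\frac12\|V(T)-Y_T\|^2+\epot(f(T))+\int\chi(Y_T)\,dm+CT^{-1/8}.
\]
We write $V-Y_T=(V-X/T)-(Y_T-X/T)$ and expand the square. The assertion follows
from Lemma~\ref{maximizer}(a) and the bound $\|V(T)-X(T)/T\|\leq C$. \prfe

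\section{Dynamical stability}

We now come to the main result.

\begin{theorem}\label{stability}
Let $f_0$ be a steady state of type {\rm(S1)}, {\rm(S2)}, or {\rm(S3)}, and let
$A>0$.
\begin{itemize}
\item[{\rm(a)}] For every $\epsilon>0$ there is a $\delta>0$ with the following
property. Let $0\leq f(0)\in C^1_c(\R^6)$ satisfy $\|f(0)-f_0\|_\LL<\delta$ and
at least one of the conditions
\[
{\rm(i)}\ \iint|x|^2f(0)\,dv\,dx\leq A,\qquad
{\rm(ii)}\ \ekin(f(0))\leq\ekin(f_0)+\delta .
\]
Then for every $t>0$ there exists $a\in\R^3$ such that
\begin{equation}\label{concl1}
\|f(t)-T^af_0\|_\LL<\epsilon,
\end{equation}
\begin{equation}\label{concl2}
\|\nabla U_{f(t)}-\nabla U_{T^af_0}\|_2^2<\epsilon\,(1+1/t).
\end{equation}
In case {\rm(ii)} the term $1/t$ can be omitted.
\item[{\rm(b)}] Let $1\leq s<\infty$. Part {\rm(a)} remains true with $L^s$ in
place of $\LL$, both in the hypothesis and in \eqref{concl1}. For $s>9/7$ we
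assume here in addition that $\|f(0)\|_1\leq A$, and for $s<9/7$ that
$\|f(0)\|_{\bar s}\leq A$ for some fixed $\bar s\in\,]9/7,\infty]$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item[(a)] In case (i) the mass, the energy, and $\|\nabla U_{f(0)}\|_2$ can be
arbitrarily large for fixed $\delta$. The bound in \eqref{concl2} must therefore
degenerate as $t\to0$.
\item[(b)] The Plummer sphere has infinite moment of inertia, so for it only
case (ii) is relevant. All the other steady states have compact support.
\item[(c)] Case (ii) covers the data in \eqref{old}, by \eqref{kinbound} and
\eqref{fielddiff}. It also covers the data in \cite[Thms.~4(b), 7]{GR}. Indeed,
if $g_n$ lies in the constraint set and
$d(g_n,f_0)+\|\nabla U_{g_n}-\nabla U_0\|_2\to0$, then
$\ekin(g_n)\to\ekin(f_0)$, and $g_n\to f_0$ in $L^{9/7}$ by the argument with
Scheff\'e's lemma in Section~3. The identity in (R1) turns the estimate for the
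field into one for $d(f(t),T^af_0)$. Neither the isolation of $f_0$ nor, for the
Plummer sphere, a scaling parameter is needed.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{stability}.} Let $\delta_n\to0$, and let
$f_n=p_n+q_n$ be solutions, split as in \eqref{split}, whose data satisfy the
hypotheses of (a) with $\delta=\delta_n$. Then $\|q_n(t)\|_\LL\leq\delta_n$, and
$p_n(0)\to f_0$ in $L^1$ by dominated convergence. We claim that
\begin{equation}\label{claim}
\sup_{t\geq0}D(p_n(t))\to0 .
\end{equation}
This implies the theorem. Indeed, $p_n(t)\leq\|f_0\|_\infty$, and in each of the
norms considered,
\[
\|f_n(t)-T^af_0\|\leq\|p_n(t)-T^af_0\|+\|f_n(0)-f_0\| .
\]
This gives \eqref{concl1}. It also gives (b), since under the assumptions made
there smallness in $L^s$ implies smallness in $L^{9/7}$. The estimate
\eqref{concl2} follows from \eqref{fielddiff}. In case (i) we use $u=x/t$ and
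Lemma~\ref{conformal}, in case (ii) we use $u=0$ and \eqref{kinbound}.

Suppose that \eqref{claim} fails. After passing to a subsequence, all $f_n$
satisfy the same condition (i) or (ii), and by continuity there are
$0<\eta<\min\{r,M_0\}/4$ and $t_n>0$ with
\begin{equation}\label{exit}
D(p_n(t_n))=\eta ;
\end{equation}
here $r$ is taken from Lemma~\ref{local}. We first find vector fields $u_n$,
with Lipschitz constants tending to zero, such that
\begin{equation}\label{energy}
\limsup_{n\to\infty}\left[\HH(f_n(t_n)^{u_n})
+\int\chi(u_n)\,\rho_{f_n(t_n)}\,dx\right]\leq\HH(f_0).
\end{equation}
In case (ii) we take $u_n=0$ and use conservation of energy, noting that
$\epot(f_n(0))\to\epot(f_0)$ by \eqref{fielddiff}.

In case (i) we increase $A$ so that \eqref{A} holds. Since $q_n\leq f_n$,
Lemmas~\ref{interpol}(b) and \ref{conformal} give
\[
\|\nabla U_{q_n(t)}\|_2\leq C\,\delta_n^{3/4}\,(1+t^{-1/2}),
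\]
which is integrable at $t=0$. Thus Lemma~\ref{finite} applies for every $T$. It
shows that $t_n\to\infty$ and that $f_n(t)\to f_0$ in $\LL$ for every fixed
$t>0$. By \eqref{fielddiff}, $\nabla U_{f_n(t)}\to\nabla U_0$ in $L^2$. The
identity \eqref{pc}, Fatou's lemma, and the last assertion of Lemma~\ref{local}
yield
\[
\limsup_{n\to\infty}\HH(f_n(T)^{x/T})\leq\frac A{2T^2}+\frac12\epot(f_0)
=\frac A{2T^2}+\HH(f_0).
\]
Moreover,
\[
\beta_n(T)=-\frac1{4\pi}\int\nabla[\chi(x/T)]\cdot\nabla U_{f_n(T)}\,dx
\to\int\chi(x/T)\,\rho_0\,dx,
\]
and this limit tends to zero as $T\to\infty$. We apply Theorem~\ref{monotone} to
$f_n$ with $t=t_n$, and let first $n\to\infty$ and then $T\to\infty$. This
proves \eqref{energy}.

From now on $p_n$ and $q_n$ are evaluated at $t_n$. By \eqref{energy} and
\eqref{kinbound}, $\ekin(f_n(t_n)^{u_n})$ is bounded. By
Lemma~\ref{interpol}(b), $\nabla U_{p_n}$ is bounded and $\nabla U_{q_n}\to0$ in
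$L^2$. Therefore
\begin{equation}\label{energyp}
\limsup_{n\to\infty}\left[\HH(p_n^{u_n})+\int\chi(u_n)\,\rho_{p_n}\,dx\right]
\leq\HH(f_0).
\end{equation}
We translate $p_n$ and $u_n$ so that $\|p_n-f_0\|_1\leq2\eta$, and put
$c_n:=u_n(0)$. Then $u_n-c_n\to0$ locally uniformly. We will use that
$g^{w_n}\to g$ in $L^1$ whenever $g\in L^1$ and $w_n\to0$ locally uniformly. For
large $n$ this gives
\[
\|(p_n^{u_n})^{-c_n}-f_0\|_1\leq2\eta+\|f_0^{u_n-c_n}-f_0\|_1\leq r .
\]
Hence Lemma~\ref{local} applies to $(p_n^{u_n})$. It yields $a_n\in\R^3$ such
that
\[
\|p_n^{u_n}-T^{a_n}f_0\|_1\to0,\qquad\HH(p_n^{u_n})\to\HH(f_0).
\]
The sequence $(a_n)$ is bounded, because
$\|\rho_{p_n}-\rho_0\|_1\leq2\eta<2M_0$. By \eqref{energyp},
$\int\chi(u_n)\rho_{p_n}\,dx\to0$.

Choose a ball $B$ with $\int_B\rho_0\geq3M_0/4$. Then $p_n$ has mass at least
$M_0/4$ in $B\times\{|v|\leq v_0\}$. Since $\ekin(p_n^{u_n})$ is bounded, so is
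$(c_n)$, and every limit point $c$ of this sequence satisfies $\chi(c)=0$. Thus
$c_n\to0$, and $u_n\to0$ locally uniformly. But then
\[
\|p_n-T^{a_n}f_0\|_1=\|p_n^{u_n}-(T^{a_n}f_0)^{u_n}\|_1\to0,
\]
which contradicts \eqref{exit}. \prfe

\section{Optimality of the hypotheses}

One of the counterexamples is built from solutions which lose almost all their
kinetic and potential energy.

\begin{lemma}\label{shell}
For every $\eta>0$ there are a solution $F$ and $\tau>0$ such that
$|\epot(F(0))|\geq1/4$ and $\ekin(F(t))+|\epot(F(t))|\leq3\eta$ for all
$t\geq\tau$.
\end{lemma}

\prf Fix a smooth radial density $\bar\rho\geq0$ of mass $1$ which is supported
in $\{1\leq|x|\leq2\}$, and let $\bar m(b):=\int_{|x|\leq b}\bar\rho$. For
$b\in[1,2]$ let $R(t,b)$ solve
\[
\dot R=\bigl(2\eta+2\bar m(b)/R\bigr)^{1/2},\qquad R(0,b)=b .
\]
Then $\ddot R=-\bar m(b)/R^2$, and $\partial_bR>0$ because $\bar m'\geq0$. Fix
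$\tau$ with $R(\tau,1)\geq1+2/\eta$. With a radial mollifier $\psi_\zeta$
supported in $\{|v|\leq\zeta\}$ let
\[
F(0,x,v):=\bar\rho(x)\,\psi_\zeta\bigl(v-\dot R(0,|x|)\,x/|x|\bigr).
\]
Then $|\epot(F(0))|=\int b^{-1}\bar m\,d\bar m\geq1/4$ and
$\HH(F)=\eta+O(\zeta^2)$.

The solution is spherically symmetric. Along a characteristic in its support the
radius $y=|X|$ satisfies $\ddot y=L/y^3-m(t,y)/y^2$, where $0\leq L\leq4\zeta^2$
and $m(t,y)$ is the mass inside radius $y$. Let $\Gamma(t)$ be the supremum of
$|y-R(t,b)|+|\dot y-\dot R(t,b)|$ over these characteristics, with $b=y(0)$. On
$[0,\tau]\times[1,2]$ the derivative $\partial_bR$ has a positive lower bound,
so that $|m(t,y(t))-\bar m(b)|\leq C\,\Gamma(t)$. By Gronwall's lemma
$\Gamma\leq C\zeta$ on $[0,\tau]$ if $\zeta$ is small.

For small $\zeta$ all particles therefore have $y\geq2/\eta$ and
$\dot y\geq(3\eta/2)^{1/2}$ at time $\tau$. The quantity $\dot y^2/2-1/y$ is then
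positive, and it does not decrease as long as $\dot y>0$. Hence $\dot y$ stays
positive, and $|\epot(F(t))|\leq\eta/2$ for $t\geq\tau$. Conservation of energy
completes the proof. \prfe

\begin{theorem}\label{optimal}
Let $f_0$ be of type {\rm(S1)} or {\rm(S3)}, and let $\delta>0$. Let $\XX$ be a
rearrangement invariant Banach function space on $\R^6$ such that $\XX\cap L^1$
is not embedded in $\LL$, for example $L^s$ with $1\leq s<9/7$ or $L^{9/7,s}$
with $s>3$.
\begin{itemize}
\item[{\rm(a)}] There is a solution with $\|\nabla U_{f(t)}\|_2\geq1/\delta$ for
all $t\geq0$ and
\[
\|f(0)-f_0\|_\XX+\iint(1+|x|^2)\,|f(0)-f_0|\,dv\,dx<\delta .
\]
\item[{\rm(b)}] There is a solution with $\|\nabla U_{f(t)}\|_2\geq1/\delta$ for
some $t\geq1$ and
\[
\|f(0)-f_0\|_\XX+\iint(1+|v|^2)\,|f(0)-f_0|\,dv\,dx
+\|\nabla U_{f(0)}-\nabla U_0\|_2<\delta .
\]
\item[{\rm(c)}] Let $\omega\geq0$ be continuous on $\R^3$ with
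$\omega(x)/|x|^2\to0$ as $|x|\to\infty$. There is a solution with
$\|\nabla U_{f(1)}\|_2\geq1/\delta$ and
\[
\|f(0)-f_0\|_\LL+\iint(1+\omega(x))\,|f(0)-f_0|\,dv\,dx<\delta .
\]
\end{itemize}
\end{theorem}

\prf Let $\varphi_n\in C^1_c$ be mollifications of $f_0$. They are uniformly
bounded, have supports in a fixed compact set, and converge to $f_0$ in $L^1$.
They also converge in $\XX$. Indeed, $\XX$ is not embedded in $L^\infty$, so
$\|{\bf 1}_S\|_\XX\to0$ as $|S|\to0$. In (a) and (b) we fix $\varphi=\varphi_n$
with $n$ large.

If $F$ is a solution, so is $a^2bF(at/b,ax,bv)$ for $a,b>0$. This scaling
multiplies the values by $\alpha=a^2b$ and phase space volumes by
$\mu=(ab)^{-3}$, and these two factors can be prescribed. It multiplies $\ekin$
and $\epot$ by $e=\alpha^3\mu^{7/3}$, and spatial lengths by $(\alpha\mu)^2/e$.

Let $N$ be large. By the assumption on $\XX$ there are functions $h\geq0$ with
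$\|h\|_\XX+\|h\|_1$ arbitrarily small, and finite sets $I\subset\mathbb Z$, such
that
\[
N\leq\sum_{j\in I}e_j\leq8N,\qquad e_j:=2^{3j}\mu_j^{7/3},\qquad
\mu_j:=|\{2^j<h\leq2^{j+1}\}|>0;
\]
the normalization is achieved by multiplying $h$ by a power of $2$. Given a
solution $F$, let $F_j$ be its rescaling with $\alpha=2^j$ and $\mu=\mu_j$. Let
$g=\sum_{j\in I}g_j$, where $g_j\geq0$ is equimeasurable with $F_j(0)$. Then
$g\leq C\max_j2^j{\bf 1}_{\{g_j>0\}}$, and hence $|\{g>Cs\}|\leq C|\{h>s\}|$ for
all $s>0$. Therefore
\begin{equation}\label{gsmall}
\|g\|_\XX+\|g\|_1\leq C\,(\|h\|_\XX+\|h\|_1),
\end{equation}
where $C$ depends on $F$ but not on $h$.

For (a) fix $F$ with $\HH(F)<0$. We discard the indices with
$e_j<(2^j\mu_j)^2$, which reduces $\sum e_j$ by at most $\|h\|_1^2\leq1$. The
remaining $F_j(0)$ are supported over a fixed ball in space. For
$f(0):=\varphi+\sum F_j(0)$ the smallness follows from \eqref{gsmall}. Since
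interaction energies are negative,
\[
-\frac1{8\pi}\|\nabla U_{f(t)}\|_2^2\leq\HH(f(0))\leq\HH(\varphi)+(N-1)\,\HH(F),
\]
which proves (a) for $N$ large.

For (b) we choose first $N$ large, then $\eta$ such that $N\eta$ is small, then
$F$ from Lemma~\ref{shell}, and then $h$ such that the right hand side of
\eqref{gsmall} is small. For $t_1\geq1$ sufficiently large the solutions
$G_j(t,x,v):=F_j(t_1-t,x,-v)$ satisfy
\[
\sum_j\bigl(\ekin(G_j(0))+|\epot(G_j(0))|\bigr)\leq24N\eta,\qquad
\sum_j|\epot(G_j(t_1))|\geq N/4 .
\]
Let $f(0):=\varphi+\sum T^{a_j}G_j(0)$, where the points $a_j$ have distance at
least $R$ from each other and from the origin. For large $R$ these data satisfy
the estimate in (b). Let $\tilde G_j$ be the part of $f$ which is transported
from the $j$-th summand, translated back; we treat the solution launched by
$\varphi$ as one more $G_j$. As long as all $\tilde G_j$ are supported in a
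fixed large ball, the field generated by the other parts is $O(R^{-2})$ there,
and the Vlasov equation gives
\[
\|\tilde G_j(t)-G_j(t)\|_\infty\leq
C\int_0^t\bigl(\|\tilde G_j(s)-G_j(s)\|_\infty+R^{-2}\bigr)ds,\qquad t\leq t_1 .
\]
Thus the densities, the fields, and the characteristics differ by $O(R^{-2})$,
and for large $R$ the support condition persists up to $t_1$. Hence
$|\epot(f(t_1))|\geq N/5$ for large $R$, which proves (b).

For (c) choose $0\leq g\in C^1_c$ with $\|g\|_\LL<\delta/2$ and
$\|\nabla U_g\|_2\geq1/\delta$, by spreading a fixed spatial density over a large
ball of velocities. The functions $g_n:=S_{1/n}\,g$ have the same norm in $\LL$
and the same kinetic and potential energy as $g$. Their masses tend to zero, and
their spatial supports shrink. Let $f_n=p_n+q_n$ be the solution with data
$\varphi_n+g_n$. Then $\|q_n\|_1\to0$ and $\limsup\|q_n\|_\LL<\delta/2$. By
Lemma~\ref{finite}, $f_n(1)\to f_0$ in $L^1$ and
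$\limsup\|f_n(1)-f_0\|_\LL<\delta/2$. By \eqref{kinbound} the kinetic energy of
$f_n(t)$ is bounded uniformly in $n$ and $t$, and so $\iint|x|^2f_n(1)$ is
bounded. Consequently $\iint\omega\,|f_n(1)-f_0|\to0$. Since $f_0$ is even in
$v$, the solution $f(t,x,v):=f_n(1-t,x,-v)$ has the required properties for
large $n$. \prfe

\end{document}
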